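# Weisfeiler–Leman transfer for line graphs, by counting cliques

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kunisky and Sawczuk proved that, for $k\ge2$, the least level of Weisfeiler–Leman equivalence of two graphs that forces level-$k$ equivalence of their line graphs is $2k+1$. We give a short, self-contained proof. A clique on $2k+2$ vertices can be described by $k+1$ edges, any two of which span a $K_4$. So $k+1$ variables detect it in the line graph, whereas $2k+1$ variables cannot detect it in the original graph. One further lemma determines the corresponding parameter for every $(r,S)$-line graph, including all the cases they left open.

## 1. Results

Graphs are finite and simple. For $k\ge1$, write $G\equiv_k H$ if $\hom(F,G)=\hom(F,H)$ for every graph $F$ of treewidth at most $k$. This is $k$-dimensional Weisfeiler–Leman equivalence.

Fix $r\ge2$ and $S\subseteq\{0,\dots,r-1\}$. The *$(r,S)$-line graph* $\Lambda(H)$ has the $r$-cliques of $H$ as vertices, with $P\sim Q$ when $|P\cap Q|\in S$. Let $\tau_{r,S}(k)$ be the least $t\ge1$ such that
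$$G\equiv_t H\ \Longrightarrow\ \Lambda(G)\equiv_k\Lambda(H)\qquad\text{for all }G,H.$$
The case $r=2$, $S=\{1\}$ is the line graph $L(H)$, and we then write $\tau_L(k)$.

**Theorem A** (Kunisky–Sawczuk [KS, Theorem 1.3]). *We have $\tau_L(1)=1$, and $\tau_L(k)=2k+1$ for $k\ge2$.*

For general $(r,S)$, the best previous results are those of [KS, Theorem 1.5]:

1. $\tau_{r,S}(1)=r-1$, and $r-1\le\tau_{r,S}(k)\le rk+r-1$ for all $k$.
2. If $1\in S$, $0\notin S$ and $k\ge r$, then $\tau_{r,S}(k)=rk+r-1$.
3. If $1\in S$, $0\notin S$, $2\le k<r$ and a further sign condition holds, then $\tau_{r,S}(k)\ge2r-2$.

They leave open the range $2\le k<r$, where for instance they obtain $4\le\tau_{3,\{1\}}(2)\le8$. They also leave open the case $S=\{r-1\}$ for $r\ge3$. The following theorem contains 1–3 and settles both questions.

**Theorem B.** *For all $r\ge2$, $S\subseteq\{0,\dots,r-1\}$ and $k\ge1$,*
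$$\tau_{r,S}(k)=\begin{cases}r-1&\text{if }k=1,\text{ or }S=\varnothing,\text{ or }S=\{0,\dots,r-1\},\\ rk+r-1&\text{otherwise.}\end{cases}$$

### What is new

The proof in [KS] expands $\hom(F,\Lambda(H))$ as a signed sum over gadget assignments. It constructs witness graphs $F$ and shows that a large clique survives cancellation in the sum. It then applies Neuen's theorem on homomorphism-distinguishing closedness [N] and Seppelt's lemma on linear combinations [Se].

We use none of these steps. Our lower bound evaluates one formula, (3) below, on one explicit pair of graphs. This argument and the cases of Theorem B not covered by 1–2 are new. Theorem A is proved by the end of Section 5, and Section 6 is needed only for Theorem B.

### Credit

The following ingredients are known. We prove each in the form we need.

- Lemma 1 is Dvořák's theorem [D], written in the notation of Geerts and Reutter [GR].
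- The bound $\tau_{r,S}(k)\le rk+r-1$ is the standard interpretation argument [O, Lemma 1.50], as noted in [KS]. The binomial inversion we use for $k=1$ also appears in [KS], and $\tau_L(1)=1$ is also in Yang [Y, Proposition 2].
- Lemma 2 uses the Cai–Fürer–Immerman graphs [CFI] over $K_n$, in Roberson's form [R]. Its proof is their argument of moving the twist, written as an induction.
- Yang [Y, Corollary 3] counts copies of $K_4$ by looking for four common neighbours in the line graph.
- Splitting a large clique into pairwise compatible small cliques goes back to Nešetřil and Poljak [NP].

## 2. Counting with few variables

Let $[\,\cdot\,]$ be $1$ if the enclosed statement holds and $0$ otherwise. *Expressions* are built from the *atoms* $[x=y]$ and $[x\sim y]$ by two rules:

- apply any function $\mathbb R^\ell\to\mathbb R$ to $\ell\ge0$ expressions;
- from an expression $f$ form $\sum_x f$, where $x$ ranges over the vertices.

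Given a graph $H$ and an assignment $a$ of vertices to the free variables, $f$ has a value $f^H(a)$. Isomorphisms preserve this value. An expression is *closed* if it has no free variables.

A *$p$-expression* is one that uses at most $p$ variable names. Names may be reused. For example, $\sum_y\big([x\sim y]\sum_x[y\sim x]\big)$ is a 2-expression counting the walks of length two from $x$.

**Lemma 1.** *$G\equiv_kH$ if and only if every closed $(k+1)$-expression has the same value on $G$ and $H$.*

*Proof.* Let $F$ have a rooted tree decomposition with bags of size at most $k+1$. Working down from the root, give each vertex of $F$ one of $k+1$ names, so that the names within each bag are distinct. In
$$\hom(F,\cdot)=\sum_{(x_v)_{v\in V(F)}}\ \prod_{uv\in E(F)}[x_u\sim x_v],$$
place each factor at a bag containing its edge, and each summation at the highest bag containing its vertex. Nesting along the tree gives a closed $(k+1)$-expression for $\hom(F,\cdot)$. This proves "if".

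Conversely, let $G\equiv_kH$ and take a closed $(k+1)$-expression. Its subexpressions take finitely many values on $G$ and $H$, so by interpolation we may assume that all the functions applied are polynomials. After multiplying out, it suffices to treat expressions built from atoms and $1$ by products and summations.

For such an expression, form a multigraph with a vertex for each summation sign. For each atom, add an edge joining the summations that bind its variables. At each node of the syntax tree, let the bag consist of the innermost enclosing summation of each name. This is a tree decomposition of width at most $k$.

Now contract the equality edges, which does not increase treewidth. If an adjacency edge is then a loop, the expression is $0$. Otherwise it equals $\hom(F,\cdot)$ for the resulting simple graph $F$. In both cases it agrees on $G$ and $H$. ∎

Write $\operatorname{cl}_j(H)$ for the number of $j$-cliques of $H$. For $\bar x=(x_1,\dots,x_j)$ put $\kappa(\bar x)=\prod_{a<b}[x_a\sim x_b]$. Then
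$$\operatorname{cl}_j=\frac1{j!}\sum_{\bar x}\kappa(\bar x)\quad\text{is a closed }j\text{-expression.}\tag{1}$$

## 3. Upper bounds

**The bound $\tau_{r,S}(k)\le rk+r-1$.** Take a closed $(k+1)$-expression to be evaluated on $\Lambda(H)$. Replace each name $x$ by an $r$-tuple $\bar x$ of names. When $\bar x$ and $\bar y$ list $r$-cliques of $H$, their intersection has size $\iota=\sum_{i,j}[x_i=y_j]$. So substitute
$$[x=y]\mapsto[\iota=r],\qquad[x\sim y]\mapsto[\iota\in S],\qquad\sum_xf\mapsto\frac1{r!}\sum_{\bar x}\kappa(\bar x)f.$$
The result is a closed $r(k+1)$-expression whose value on $H$ is the original value on $\Lambda(H)$. Apply Lemma 1.

**The bound $\tau_{r,S}(1)\le r-1$.** Graphs of treewidth at most $1$ are forests, and homomorphism counts multiply over components. So it suffices to write $\hom(T,\Lambda(H))$, for each tree $T$, as a closed $r$-expression on $H$.

Root $T$, and let $h_T(P)$ count the homomorphisms $T\to\Lambda(H)$ that send the root to $P$. We show by induction that $h_T(\{x_1,\dots,x_r\})$ is given on ordered $r$-cliques by an $r$-expression $\hat h_T(\bar x)$, independent of $H$.

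We have $h_T(P)=\prod_U\sum_{Q\sim P}h_U(Q)$, where $U$ ranges over the subtrees rooted at the children of the root. Choose $\alpha_0,\dots,\alpha_r$ to solve the triangular system $\sum_j\alpha_j\binom tj=[t\in S]$ for $0\le t\le r$. Then $[P\sim Q]=\sum_{A\subseteq P\cap Q}\alpha_{|A|}$, so
$$\sum_{Q\sim P}h_U(Q)=\sum_{A\subseteq P}\alpha_{|A|}\sum_{Q\supseteq A}h_U(Q).$$
For $P=\{x_1,\dots,x_r\}$ and $A=\{x_i:i\in I\}$, the inner sum is
$$\frac1{(r-|I|)!}\sum_{(x_i)_{i\notin I}}\kappa(\bar x)\,\hat h_U(\bar x),$$
which reuses the same $r$ names. This completes the induction. Finally, $\hom(T,\Lambda(H))=\frac1{r!}\sum_{\bar x}\kappa(\bar x)\hat h_T(\bar x)$.

## 4. Fewer than $n$ variables cannot detect an $n$-clique

Let $X\vee K_m$ be the graph obtained from $X$ by adding $m$ *universal* vertices, each adjacent to every other vertex. Theorem A needs only $m=0$.

**Lemma 2.** *For each $n\ge3$ there are graphs $X,Y$ such that $X$ has an $n$-clique, $Y$ has none, and $X\vee K_m\equiv_{n-2}Y\vee K_m$ for every $m\ge0$.*

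*Proof.* For $0\le t\le n$, define a graph $X_t$ with *parts* $1,\dots,n$. Part $i$ consists of the pairs $(i,A)$ with $A\subseteq\{1,\dots,n\}\setminus\{i\}$, where $|A|$ is odd if $i=t$ and even otherwise. Join $(i,A)$ to $(j,B)$ when $i\ne j$ and $[j\in A]=[i\in B]$. Take $X=X_0$ and $Y=X_1$.

The vertices $(i,\varnothing)$ form an $n$-clique of $X_0$. An $n$-clique of $X_1$ would contain one vertex $(i,A_i)$ from each part. The sets $A_i$ would then be the neighbourhoods of a graph on $\{1,\dots,n\}$ with exactly one vertex of odd degree, which is impossible.

Put $H_t=X_t\vee K_m$, with the universal vertices belonging to no part. We use two facts, for distinct $i,j\in\{1,\dots,n\}$.

- The graphs $H_0$ and $H_i$ coincide outside part $i$.
- There is an isomorphism $\sigma:H_j\to H_i$ that preserves parts and fixes every vertex outside parts $i$ and $j$. It sends $(i,A)$ to $(i,A\triangle\{j\})$ and $(j,B)$ to $(j,B\triangle\{i\})$.

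We claim that for every $(n-1)$-expression $f$, every part $i$, and every assignment $a$ of the free variables of $f$ in $H_0$,
$$a\text{ avoids part }i\quad\Longrightarrow\quad f^{H_0}(a)=f^{H_i}(a).\tag{2}$$
We use induction on $f$. Atoms are covered by the first fact, and applying a function preserves (2).

Let $f=\sum_xg$. Since $x$ is not free in $f$, the assignment $a$ meets at most $n-2$ parts. So it avoids a second part $j\ne i$. Let $v$ be a vertex of $H_0$. If $v$ is outside part $i$, then $g^{H_0}(a,v)=g^{H_i}(a,v)$ by induction. If $v$ is in part $i$, then $(a,v)$ avoids part $j$, and $\sigma$ fixes $a$, so
$$g^{H_0}(a,v)=g^{H_j}(a,v)=g^{H_i}(a,\sigma v).$$
As $v$ runs over part $i$ of $H_0$, the vertex $\sigma v$ runs over part $i$ of $H_i$. Summing over all $v$ proves (2).

For closed $f$ and $i=1$, (2) and Lemma 1 give $H_0\equiv_{n-2}H_1$. ∎

## 5. The lower bound for line graphs

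Call a 3-expression $c(x,y)$ a *clique test for $H$* if, for all $r$-cliques $P,Q$ of $H$,
$$c^{\Lambda(H)}(P,Q)=[\,P\cup Q\text{ is a }2r\text{-clique of }H\,].$$
Let $k\ge2$ and $n=r(k+1)$. If $c$ is a clique test for $H$, then on $\Lambda(H)$ we have
$$\sum_{x_0}\cdots\sum_{x_k}\ \prod_{i<j}c(x_i,x_j)\;=\;\frac{n!}{(r!)^{k+1}}\,\operatorname{cl}_n(H).\tag{3}$$
Indeed, both sides count the $n$-cliques of $H$ together with an ordered partition into $r$-sets. The left side is a closed $(k+1)$-expression: since $k\ge2$, the third name in $c(x_i,x_j)$ can be taken to be some $x_l$ with $l\ne i,j$.

The number of common neighbours of $x$ and $y$ is the 3-expression
$$N(x,y)=\sum_z[x\sim z][z\sim y].$$

**Proof of Theorem A.** Section 3 gives $\tau_L(1)=1$ and $\tau_L(k)\le2k+1$.

The common neighbours in $L(H)$ of two disjoint edges are the edges of $H$ that run between them. Hence
$$c(x,y)=[x\ne y]\,[x\not\sim y]\,[N(x,y)=4]$$
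is a clique test for every $H$. Let $k\ge2$, and take $X\equiv_{2k}Y$ from Lemma 2 with $n=2k+2$. Expression (3) is positive on $L(X)$ and zero on $L(Y)$. So $L(X)\not\equiv_kL(Y)$, and $\tau_L(k)>2k$. ∎

## 6. All $(r,S)$-line graphs

For general $(r,S)$, we obtain a clique test by adding many universal vertices.

**Lemma 3.** *Suppose $S\ne\varnothing$ and $0\notin S$. There are 3-expressions $c_m$ with the following property: for every graph $X$ and all sufficiently large $m$, $c_m$ is a clique test for $H=X\vee K_m$.*

*Proof.* **Step 1: recognising $|P\cap Q|=r-1$.** Let $s=\min S$, so $1\le s\le r-1$. Let $P,Q$ be $r$-cliques of $H$ and put $t=|P\cap Q|$. We estimate $N(P,Q)$ in $\Lambda(H)$ as $m\to\infty$, with implied constants depending only on $r$ and $X$.

Only $O(m^{r-s-1})$ sets of $r$ vertices have more than $s$ vertices in $P\cup Q$. A common neighbour meets each of $P$ and $Q$ in at least $s$ vertices. So every remaining common neighbour consists of $s$ vertices of $P\cap Q$ and $r-s$ vertices outside $P\cup Q$. Conversely, every such set is a common neighbour if its $r-s$ outside vertices are universal. All but $O(1)$ vertices of $H$ are universal, so
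$$N(P,Q)\Big/\binom m{r-s}=\binom ts+O(1/m).$$
Since $1\le s\le r-1$, the integer $\binom ts$ equals $\binom{r-1}s$ only for $t=r-1$. For large $m$, the 3-expression
$$J(x,y)=\left[\ \left|N(x,y)\Big/\binom m{r-s}-\binom{r-1}s\right|<\frac12\ \right]$$
therefore has value $[\,|P\cap Q|=r-1\,]$ at $(P,Q)$.

**Step 2: counting routes.** A *route* from $P$ to $Q$ is a sequence of $r$-cliques $P=R_0,R_1,\dots,R_r=Q$ with $|R_{i-1}\cap R_i|=r-1$ for each $i$. Thus each of its $r$ steps removes one vertex and inserts another. Define
$$W_1=J,\qquad W_{i+1}(x,y)=\sum_zW_i(x,z)\,J(z,y).$$
These are 3-expressions, since $W_i(x,z)$ and $J(z,y)$ are obtained by permuting the three names. By Step 1, $W_r$ counts routes. We show that
$$c_m=[\,W_r=(r!)^2\,]$$
is a clique test, provided also that $m>(r!)^2+2r$.

Suppose $P\cup Q$ is a $2r$-clique. A route must remove the $r$ vertices of $P$ in some order and insert the $r$ vertices of $Q$ in some order. Every pair of orders is possible, so there are exactly $(r!)^2$ routes.

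Conversely, suppose there are exactly $(r!)^2$ routes from $P$ to $Q$. Then no route inserts a vertex and later removes it. Otherwise we could replace that vertex, from its insertion until its next removal, by any universal vertex not used on the route. A route uses at most $2r$ vertices, so this would give at least $m-2r>(r!)^2$ routes.

Hence, in every route, the inserted vertices are those of $Q$ and the removed vertices are those of $P$, each occurring once. A route is thus determined by an ordering of $P$ and an ordering of $Q$, and all $(r!)^2$ pairs of orderings must occur.

In particular, for all $p\in P$ and $q\in Q$, some route begins by exchanging $p$ for $q$. So $q\notin P$, and $q$ is adjacent to every vertex of $P\setminus\{p\}$. Since $p$ and $q$ are arbitrary and $r\ge2$, the set $P\cup Q$ is a $2r$-clique. ∎

**Proof of Theorem B.** First, $\tau_{r,S}(k)\ge r-1$ always. For $r=2$ this holds by definition. For $r\ge3$, Lemma 2 with $n=r$ gives $X\equiv_{r-2}Y$ such that $\Lambda(X)$ and $\Lambda(Y)$ have different numbers of vertices.

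For $k=1$, Section 3 gives the matching upper bound. If $S=\varnothing$ or $S=\{0,\dots,r-1\}$, then $\Lambda(H)$ is the edgeless or the complete graph on $\operatorname{cl}_r(H)$ vertices. The matching upper bound then follows from (1) and Lemma 1.

Now let $k\ge2$, and let $S$ be neither of these two sets. Replacing $S$ by $\{0,\dots,r-1\}\setminus S$ complements $\Lambda(H)$. Complementation preserves $\equiv_k$, by Lemma 1 and the substitution $[x\sim y]\mapsto1-[x=y]-[x\sim y]$. So we may assume $0\notin S$.

Take $X,Y$ from Lemma 2 with $n=r(k+1)$. By Lemma 3, we can choose $m$ so that $c_m$ is a clique test for both $G=X\vee K_m$ and $H=Y\vee K_m$. Lemma 2 gives $G\equiv_{n-2}H$ and $X\equiv_{n-2}Y$. By (1), the latter implies $\operatorname{cl}_j(X)=\operatorname{cl}_j(Y)$ for $j<n$. Therefore
$$\operatorname{cl}_n(G)-\operatorname{cl}_n(H)=\sum_{j=0}^n\binom m{n-j}\big(\operatorname{cl}_j(X)-\operatorname{cl}_j(Y)\big)=\operatorname{cl}_n(X)>0.$$
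By (3), $\Lambda(G)\not\equiv_k\Lambda(H)$. Thus $\tau_{r,S}(k)\ge n-1=rk+r-1$, which matches the upper bound of Section 3. ∎
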